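\documentclass[aps,prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathfrak{O}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Determining Every Low-Rank Quantum State without Local Addressing via Logarithmically Many Spiral Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiral quantum state tomography replaces the local addressing of qubits by global rotations and one pulse of a magnetic-field gradient. It performs well in numerical tests, but it has no recovery guarantee, and we show that it cannot distinguish two orthogonal pure states of four spins. Local addressing can be emulated by composite sequences, at a cost linear in the number $N$ of qubits. Here, we prove that logarithmically many pulses are enough. We give explicit sequences, in which the spiral pitch doubles from one rotation to the next, that determine every state of rank at most $r$ among all states with at most $2\log_2N+3\log_2(r+2)$ gradient pulses per shot. They need no ancillas, interactions, or adaptivity, and for fixed $r$ the number of settings is polynomial in $N$. The state, and hence its entanglement spectrum, follows from a convex program. We also prove that every scheme built from gradient pulses and global rotations needs $\Omega(\log(Nr)/\log\log(Nr))$ gradient pulses. Thus no fixed number of pulses works for all pure states, and our pulse count is optimal up to a doubly logarithmic factor.
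\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators prepare many-body states whose entanglement is of direct interest in condensed-matter physics and field theory. Quantum state tomography (QST) gives complete access to this information. For $N$ qubits, with Hilbert-space dimension $d=2^N$, the standard procedure uses $3^N$ Pauli settings. Much less is needed when the density matrix has small rank $r$. Compressed sensing recovers it from $O(rd\log^2d)$ Pauli expectation values~\cite{gross}, and pure states can be learned from a nearly optimal number of copies with single-qubit measurements~\cite{grewal}.

These methods choose the measurement axis of each qubit separately. In an optical lattice, a quantum-gas microscope reads out every site, but rotating individual spins is much harder. One remedy is to let the system interact with ancillas before readout~\cite{tran,mcginley}. Another is to synthesize site-dependent rotations from a field gradient and a composite global pulse~\cite{pauly,pryor,lee}. The latter needs long sequences: $L$ gradient pulses interleaved with global rotations have $4L+3$ parameters, whereas a general product basis has $2N$.

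Marmorini, Fukuhara, and Yamamoto proposed a far simpler scheme, spiral QST~\cite{spiral}. A single gradient pulse winds the measurement axes into a spiral in one of the three coordinate planes, and the pitch is varied between settings. Their simulations reconstruct random low-rank states and several spin-chain ground states with high fidelity. They leave open whether such structured measurements determine \emph{every} low-rank state. The distinction matters because many-body states are often highly symmetric, and so may be exactly the exceptions to a method that works for typical states. The same reservation applies to schemes that complete a density matrix from a fixed pattern of its entries, which require certain amplitudes or minors to be nonzero~\cite{wang,baldwin,sofi}.

In this work, we determine, up to a doubly logarithmic factor, how many gradient pulses this task requires. Let $L_*(N,r)$ be the least number of gradient pulses per shot with which all states of rank at most $r$ can be told apart. We prove that, for $1\le r<d$ and large $Nr$,
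\begin{equation}
c_0\frac{\log (Nr)}{\log\log (Nr)}\le L_*\le 2\log_2N+3\log_2(r+2),
\label{eq:main}
\end{equation}
where $c_0>0$ is an absolute constant. The upper bound is attained by an explicit protocol, which also excludes all competing states of higher rank. To our knowledge, no protocol with a sublinear number of gradient pulses was known to determine all pure states, and no lower bound growing with $N$ was known for this task.

We first describe the protocol and establish both bounds. We then exhibit chiral singlets that the single-spiral scheme misses, and discuss noise and entanglement entropies. All results are analytical. They concern the complexity of the control sequence, and we make no claim of optimality for the number of shots.

\section{Quantum state tomography via spiral cascades}

\subsection{Methodology}

Consider qubits at positions $j=1,\dots,N$, with $N\ge2$, and fix $1\le r<d$. A gradient pulse of pitch $q$ acts as
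\begin{equation}
G(q)=\bigotimes_{j=1}^N\mathrm{diag}(1,e^{iqj}).
\end{equation}
A \emph{setting with $L$ gradient pulses} applies
\begin{equation}
U=R_L^{\otimes N}G(q_L)\cdots R_1^{\otimes N}G(q_1)R_0^{\otimes N}
\label{eq:model}
\end{equation}
and then measures every site in the $Z$ basis. The pitches and the single-qubit unitaries $R_i$ are arbitrary, and a different origin of the gradient can be absorbed into the $R_i$. The \emph{data} of a Hermitian matrix $H$ are the numbers $\langle s|UHU^\dagger|s\rangle$, $s\in\{0,1\}^N$. A family of settings \emph{determines} $\rho$ if no other state, of any rank, has the same data.

Our building block is the spiral rotation
\begin{equation}
S(q,z)=\bigotimes_{j=1}^N\frac{1}{\sqrt{1+|z|^2}}
\begin{pmatrix}1&z\xi_j\\-\bar z\bar\xi_j&1\end{pmatrix},
\label{eq:S}
\end{equation}
where $\xi_j=e^{iq(j-1/2)}$ and $z\in\mathbb C$. It turns all spins by the angle $2\arctan|z|$ about axes that spiral in the $XY$ plane. Note that
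\[
S(q,z)=G(-q)\,S(0,ze^{-iq/2})\,G(q).
\]
Adjacent gradients merge, and a gradient just before readout has no effect. Hence $n$ successive spiral rotations cost at most $n$ gradient pulses.

Each of our settings has two stages. The first is a \emph{cascade} of $k$ spiral rotations with doubling pitch, closed by a uniform rotation:
\begin{equation}
U_l=S(0,-\bar\beta)\,S(2^{k-1}Q_l,\beta)\cdots S(2Q_l,\beta)\,S(Q_l,\beta),
\label{eq:cascade}
\end{equation}
with
\begin{equation}
\beta=\frac{1+i\sqrt7}{2},\quad Q_l=\frac{4\pi l}{2^k+1},\quad 0\le l\le 2^{k-1}.
\end{equation}
Since $|\beta|^2=2$, every rotation is by the tetrahedral angle $\arccos(-1/3)$.

The second stage consists of at most
\begin{equation}
h=\lfloor 2\log_2(1+r/2)\rfloor
\end{equation}
\emph{probes}, whose pitches lie on the grid of Ref.~\cite{spiral}:
\begin{equation}
V_\mu(\theta)=S\Big(\frac{\pi\mu}{N},\tan\frac\theta2\Big),\quad \mu=0,\dots,2N-1.
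\end{equation}
For each chosen cascade we use all the settings
\begin{equation}
V_{\mu_w}(\theta)\cdots V_{\mu_1}(\theta)\,U_l,\qquad 0\le w\le h,
\label{eq:settings}
\end{equation}
with $\theta$ in
\begin{equation}
\Theta=\Big\{\frac{2\pi n}{2Nh+1}: n=-Nh,\dots,Nh\Big\}.
\end{equation}
This gives at most $(2N+1)^h$ settings per cascade and angle, each with at most $k+h+1$ gradient pulses.

The protocol applies unchanged to rectangular lattices. For example, the label $j=x+N_x(y-1)$ is linear in the position $(x,y)$, so $G(q)$ remains a single gradient pulse.

\subsection{Recovery guarantees}

\begin{theorem}\label{thm:all}
Let $m=\lceil r/2\rceil N^2$ and $k=1+\lceil\log_2m\rceil$. The settings~\eqref{eq:settings} with $l=0,\dots,m$ and $\theta\in\Theta$ determine every state of rank at most $r$. Each uses at most
\[
k+h+1\le2\log_2N+3\log_2(r+2)
\]
gradient pulses. Moreover, there is $\theta_0(N,r)>0$ such that $\Theta$ may be replaced by any single angle $0<\theta<\theta_0$.
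\end{theorem}

For pure states, $h=1$, and the theorem uses $\lceil2\log_2N\rceil+3$ gradient pulses. The single-angle version then has $(N^2+1)(2N+1)$ settings.

Fewer cascades are needed if the pitches are drawn at random and a small failure probability is allowed. The state is still arbitrary.

\begin{theorem}\label{thm:random}
Let $k=\lceil\log_2[(r+1)N^3]\rceil$ and $0<\delta<1$, and fix a state $\rho$ of rank at most $r$. Draw
\[
n=\Big\lceil\frac{N+\log_2(1/\delta)}{\log_2N}\Big\rceil
\]
labels $l$ independently and uniformly from $\{0,\dots,2^{k-1}\}$. With probability at least $1-\delta$, the corresponding settings~\eqref{eq:settings} with $\theta\in\Theta$ determine $\rho$. In that event, so do those with a single sufficiently small $\theta>0$, where the threshold may depend on $\rho$.
\end{theorem}

Both theorems rest on three lemmas. The first describes what the probes measure. We write $x\oplus y$ for the bitwise sum of two strings and $|x|$ for the Hamming weight.

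\begin{lemma}\label{lem:probe}
For a fixed cascade $U_l$, the data of $H$ in the settings~\eqref{eq:settings} with $\theta\in\Theta$ linearly determine the entries
\begin{equation}
\langle x|U_lHU_l^\dagger|y\rangle,\qquad |x\oplus y|\le h.
\label{eq:band}
\end{equation}
\end{lemma}

We prove this in Appendix~\ref{app:rec}. The entries~\eqref{eq:band} contain many complete $(r+1)\times(r+1)$ blocks. Call $P\subset\{0,1\}^N$ a \emph{downset} if it is closed under changing ones to zeros. A \emph{window} is a translate $s\oplus P$ of a downset with $r+1$ elements.

Any two strings in a window are at distance at most $h$. Indeed, let $x,y\in P$. Suppose there are $p$ sites at which only $x$ has a one, and $p'$ sites at which only $y$ does. Then $P$ contains at least $2^p+2^{p'}-1$ strings. Therefore
\[
2\cdot2^{(p+p')/2}\le2^p+2^{p'}\le r+2,
\]
which gives $p+p'\le h$.

Let $\cA\subset\mathbb C^d$ be an $r$-dimensional subspace with basis $f_1,\dots,f_r$. For a cascade and a window, let $\Gamma$ be the $(r+1)\times d$ matrix formed by the rows of $U_l$ in that window. The associated \emph{check} is the linear functional
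\begin{equation}
g\longmapsto\det(\Gamma f_1,\dots,\Gamma f_r,\Gamma g).
\label{eq:check}
\end{equation}
Let $\cW_l\supseteq\cA$ be the common kernel of all checks of the cascade $U_l$. Finally, let $\cC_\cA$ be the closed cone of Hermitian matrices $H$ with $\langle v|H|v\rangle\ge0$ for all $v\perp\cA$.

\begin{lemma}\label{lem:cert}
Suppose that $\bigcap_{l\in\Lambda}\cW_l=\cA$ for a set $\Lambda$ of labels. If $H\in\cC_\cA$ and its entries~\eqref{eq:band} vanish for all $l\in\Lambda$, then $H=0$.
\end{lemma}

This is also proved in Appendix~\ref{app:rec}. Recovering a support from principal blocks, and using positivity to exclude states of higher rank, are established ideas~\cite{kalev,baldwin,sofi}. The new ingredient is the next lemma, which says that no subspace escapes the checks of many cascades.

\begin{lemma}\label{lem:design}
For every $k\ge1$, every $\cA$, and every subspace $\cW\supseteq\cA$ of dimension $r+c$,
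\begin{equation}
\sum_{l=0}^{2^{k-1}}\big[\dim(\cW\cap\cW_l)-r\big]
\le\Big\lfloor\frac{c(r+1)}2\Big\rfloor N^2.
\label{eq:design}
\end{equation}
\end{lemma}

The right-hand side does not depend on $k$, while the number of cascades grows exponentially with $k$. This is the origin of the logarithmic pulse count.

The proof is in Appendix~\ref{app:doubling}. Its idea is that the $2^N$ amplitudes of a vector in a product basis are values of one multilinear polynomial. After reduction modulo $2$, the evaluation points of all outcomes of all cascades lie on a single irreducible curve. A polynomial that does not vanish on the whole curve can vanish at only a few of them.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $\cA$ and $g\notin\cA$, and apply Lemma~\ref{lem:design} to $\cW=\cA+\mathbb Cg$. At most $m$ labels satisfy $g\in\cW_l$. The $m+1$ labels $0,\dots,m$ are available because $m\le2^{k-1}$, and hence $\bigcap_{l=0}^m\cW_l=\cA$.

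By Lemmas~\ref{lem:probe} and~\ref{lem:cert}, no nonzero element of $\cC=\bigcup_\cA\cC_\cA$ has vanishing data. If $\rho$ has rank at most $r$, choose $\cA$ containing its support. Then $\sigma-\rho\in\cC_\cA$ for every state $\sigma$, so $\rho$ is determined.

The pulse count follows from $k<1+\log_2[(r+1)N^2]$ and $h\le2\log_2(r+2)-2$. The single-angle statement is proved in Appendix~\ref{app:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose $\cA$ containing the support of $\rho$. Start from $\cW=\mathbb C^d$ and intersect with the drawn spaces $\cW_l$ one at a time. There are more than $(r+1)N^3/2$ labels. By Lemma~\ref{lem:design}, if the excess dimension $\dim\cW-r$ is $c$ before a draw, its conditional expectation afterwards is at most $c/N$.

After $n$ draws, the expected excess is at most $dN^{-n}\le\delta$. The excess is a nonnegative integer, so it is zero with probability at least $1-\delta$. Lemmas~\ref{lem:probe} and~\ref{lem:cert} now apply as before. For the single angle, see again Appendix~\ref{app:rec}.
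\end{proof}

\subsection{Necessary number of gradient pulses}

One might hope to keep the sequences short by using more settings. The following result rules this out.

\begin{theorem}\label{thm:lower}
Let $\nu=5L+3$.

(i) If $N\ge8\nu^{9\nu}$, there are two orthogonal pure states with the same data in every setting~\eqref{eq:model}.

(ii) If $n=\lfloor\log_2r\rfloor$ satisfies $2^n>(n+1)^{2\nu}$, there are two distinct states of rank at most $r$ with the same data in every setting~\eqref{eq:model}.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Since the data agree for all pitches and rotations, neither more shots nor an adaptive choice of settings can help.

Part (i) gives $L_*=\Omega(\log N/\log\log N)$, and part (ii) gives $L_*=\Omega(\log r/\log\log r)$. As $\max(N,r)\ge\sqrt{Nr}$, they imply the lower bound in Eq.~\eqref{eq:main}.

Part (ii) with $r=d/2$ also shows that realizing all $3^N$ Pauli settings takes $\Omega(N/\log N)$ gradient pulses. For fixed rank, the cascades are therefore exponentially shorter than any emulation of general Pauli measurements in this model.

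\section{Consequences for many-body experiments}

\subsection{States missed by a single spiral}

The threshold in Theorem~\ref{thm:lower} is large and has not been optimized. For the planar spirals of Ref.~\cite{spiral}, however, a failure occurs already on four sites. Consider the singlets of opposite scalar spin chirality~\cite{wen},
\begin{align}
|\chi_\pm\rangle=\frac1{\sqrt6}\big[&|0011\rangle+|1100\rangle\nonumber\\
&+\omega^{\pm1}(|0101\rangle+|1010\rangle)\nonumber\\
&+\omega^{\mp1}(|0110\rangle+|1001\rangle)\big],
\end{align}
where $\omega=e^{2\pi i/3}$. They have zero magnetization. The identity $1+\omega+\omega^2=0$ shows that they are orthogonal and are annihilated by the total raising operator. They are thus invariant under global rotations.

Suppose that all measurement axes lie in one plane. A global rotation moves this plane to the $ZX$ plane and leaves both states unchanged. The measured basis vectors can then be chosen real. Since $|\chi_-\rangle$ is the complex conjugate of $|\chi_+\rangle$, the outcome probabilities coincide. This holds for each spiral plane, every pitch, and every origin. Appending spins in a fixed state extends the example to all $N\ge4$.

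The ambiguity also affects entanglement. On a subsystem of $4n$ sites, the reduced states
\[
|\chi_+\rangle\langle\chi_+|^{\otimes n}
\quad\text{and}\quad
\Big(\frac{|\chi_+\rangle\langle\chi_+|+|\chi_-\rangle\langle\chi_-|}{2}\Big)^{\otimes n}
\]
have identical planar-spiral data, while their entropies are $0$ and $n\log2$. This does not conflict with the simulations of Ref.~\cite{spiral}, which concern other states. Theorem~\ref{thm:all} with $r=1$ already separates these two states.

\subsection{Noise and entanglement measures}

Fix the settings of Theorem~\ref{thm:all}. Let $\cM(H)$ be the data of $H$, and let $\|\cdot\|$ be the largest $\ell_1$ norm over the settings, so that $\|\cM(H)\|\le\|H\|_1$. Given observed frequencies $\hat p$, reconstruct the state by the convex program
\begin{equation}
\rho^{\rm rec}\in\operatorname*{arg\,min}_{\sigma\ge0,\ \Tr\sigma=1}\|\cM(\sigma)-\hat p\|.
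\end{equation}

Stability follows from a standard compactness argument (cf.\ Ref.~\cite{kech}). The cone $\cC$ consists of the Hermitian matrices with at most $r$ negative eigenvalues, and is therefore closed. Since $\cM$ has no zero on its unit sphere, there is a finite $\kappa$, depending only on the settings, with $\|H\|_1\le\kappa\|\cM(H)\|$ on $\cC$.

Now let $\rho$ be any state, and let $\eta$ be the sum of its eigenvalues beyond the largest $r$. If $\|\cM(\rho)-\hat p\|\le\epsilon$, then
\begin{equation}
\|\rho^{\rm rec}-\rho\|_1\le2\kappa\epsilon+(\kappa+1)\eta.
\label{eq:stable}
\end{equation}
To see this, let $\rho_r$ be the truncation of $\rho$ to its $r$ largest eigenvalues. The matrix $\rho^{\rm rec}-\rho_r$ lies in $\cC$ and has data of norm at most $2\epsilon+\eta$, and $\|\rho-\rho_r\|_1=\eta$.

The error $\epsilon$ can include both shot noise and the zero-point fluctuations studied in Ref.~\cite{spiral}. Every pitch can be taken in $[-\pi,\pi]$. Displacing the zero of the gradient by $\delta_{\rm zp}$ during one pulse then rotates each spin by at most $\pi|\delta_{\rm zp}|$. This changes an outcome distribution by at most $\pi N|\delta_{\rm zp}|$ in $\ell_1$ norm. Fluctuations of root-mean-square size $\sigma_{\rm zp}$ thus contribute at most $\pi NL\sigma_{\rm zp}$ to $\epsilon$, whatever the symmetry of the state.

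To measure entanglement, one applies the protocol with $N$ equal to the length of a contiguous subsystem and discards the outcomes elsewhere. The pulse count depends only on the subsystem size and on $r$. If $T$ is the trace distance between $\rho^{\rm rec}$ and the reduced state, their ordered spectra differ by at most $2T$ in $\ell_1$ norm. Their von Neumann entropies differ by at most $T\log(d-1)+H_2(T)$, where $H_2$ is the binary entropy~\cite{audenaert}.

Our proof gives no useful estimate of $\kappa$ or of $\theta_0$. Equation~\eqref{eq:stable} shows that the error is linear in the noise at each system size, but it does not show how the required precision scales with $N$.

\section{Conclusions}

We have shown that a cascade of spirals with doubling pitch turns spiral QST into a method that determines every low-rank state. It uses the same resources as the original proposal: global rotations, a linear field gradient, and site-resolved readout. The number of gradient pulses is logarithmic in the size and the rank, and it cannot be reduced by more than a doubly logarithmic factor. Tomography of low-rank states thus needs far fewer control pulses than the emulation of local addressing.

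The guarantee has costs. It uses more settings than the single-spiral scheme, and the advantage over sequences of linear length is asymptotic: for pure states of eight qubits, Theorem~\ref{thm:all} uses nine gradient pulses. We have also counted pulses rather than their duration, and the lower bound assumes that the drive is off while the gradient acts.

Two questions remain open. One is whether the factor $\log\log(Nr)$ in Eq.~\eqref{eq:main} can be removed. The other, more important for experiments, is whether sequences of logarithmic length can approach the number of copies achievable with local addressing~\cite{grewal}.

\appendix

\section{Reconstruction from the probe data}
\label{app:rec}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
Put $\sigma^+=|0\rangle\langle1|$ and $\sigma^-=|1\rangle\langle0|$. Then $V_\mu(\theta)=\exp(\theta K_\mu/2)$, with
\[
K_\mu=\sum_{j=1}^N\big(e^{i\pi\mu(j-1/2)/N}\sigma_j^+-e^{-i\pi\mu(j-1/2)/N}\sigma_j^-\big).
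\]
The frequencies $\pm(j-1/2)$ are $2N$ consecutive half-integers. By Fourier inversion in $\mu$, every $\sigma_j^\pm$ is a complex linear combination of the $K_\mu$.

Fix $\mu_1,\dots,\mu_w$ with $w\le h$, and a set $J$ of sites. Let $Z_J=\prod_{j\in J}Z_j$ and $H_l=U_lHU_l^\dagger$. Define
\[
F(\theta_1,\dots,\theta_w)=\Tr(Z_JVH_lV^\dagger),
\]
where $V=V_{\mu_w}(\theta_w)\cdots V_{\mu_1}(\theta_1)$. Setting an angle to zero deletes a probe. The data at angle $\theta$ therefore determine the mixed difference
\[
\Phi(\theta)=\sum_{e\in\{0,1\}^w}(-1)^{w-|e|}F(e_1\theta,\dots,e_w\theta).
\]
This is a trigonometric polynomial of degree at most $Nw$, so it is fixed by its values on $\Theta$. We hence know
\begin{align}
\lim_{\theta\to0}\frac{\Phi(\theta)}{\theta^w}
&=\partial_1\cdots\partial_wF(0)\nonumber\\
&=2^{-w}\Tr\big(H_l[\cdots[Z_J,K_{\mu_w}],\dots,K_{\mu_1}]\big).
\label{eq:deriv}
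\end{align}

The last expression is linear in each $K_{\mu_i}$, so we may replace these operators by $\sigma^\pm_{j_1},\dots,\sigma^\pm_{j_w}$, with arbitrary signs and distinct sites in $J$. Since $[Z,\sigma^\pm]=\pm2\sigma^\pm$, we obtain the trace of $H_l$ against every operator
\[
\sigma^\pm_{j_1}\cdots\sigma^\pm_{j_w}Z_{J\setminus\{j_1,\dots,j_w\}}.
\]
These operators span the matrix units $|y\rangle\langle x|$ with $|x\oplus y|=w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
The strings of a window are within distance $h$ of each other. Hence $\Gamma H\Gamma^\dagger=0$ for every window and every $l\in\Lambda$.

A check~\eqref{eq:check} has the form $g\mapsto\langle v|g\rangle$, where $v=\Gamma^\dagger v'$ for some $v'$, and $v\perp\cA$. If $v\ne0$, then $\Gamma f_1,\dots,\Gamma f_r$ are independent, so $\Gamma$ is injective on $\cA$. By hypothesis, the nonzero vectors $v$ span $\cA^\perp$. There is at least one of them because $r<d$.

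For each such vector, $\langle v|H|v\rangle=\langle v'|\Gamma H\Gamma^\dagger|v'\rangle=0$. The compression of $H$ to $\cA^\perp$ is positive semidefinite, so it annihilates $v$. In other words, $Hv\in\cA$. But $\Gamma Hv=\Gamma H\Gamma^\dagger v'=0$, and injectivity gives $Hv=0$.

Thus $H$ is supported on $\cA$. Taking any $\Gamma$ that is injective on $\cA$, we conclude from $\Gamma H\Gamma^\dagger=0$ that $H=0$.
\end{proof}

\begin{proof}[Proof of the single-angle statements]
Collect the quantities $\Phi(\theta)/\theta^w$, for all chosen cascades, probe sequences, and sets $J$, into a linear map $\mathcal D_\theta(H)$. It depends only on the data at the angle $\theta$. As $\theta\to0$, it converges in norm to the map $\mathcal D_0$ given by Eq.~\eqref{eq:deriv}.

The proof of Lemma~\ref{lem:probe} shows that $\mathcal D_0(H)$ determines the entries~\eqref{eq:band}. In the situation of Theorem~\ref{thm:all}, Lemma~\ref{lem:cert} then shows that $\mathcal D_0$ has no zero on the unit sphere of $\cC$. This sphere is compact, because $\cC$ is the set of Hermitian matrices with at most $r$ negative eigenvalues. Hence $\mathcal D_\theta$ has no zero there for all sufficiently small $\theta>0$. For Theorem~\ref{thm:random}, the same argument applies with $\cC_\cA$ in place of $\cC$.
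\end{proof}

\section{Strategy of doubling pitch angles}
\label{app:doubling}

We prove Lemma~\ref{lem:design}, assuming $c\ge1$ since the case $c=0$ is trivial. We use two classical facts (Ref.~\cite{lang}, Secs.~VII.3 and~VI.8).

\emph{Extension of homomorphisms.} For a prime ideal $\mathfrak p$ of a subring of $\mathbb C$, there is a valuation ring $\cO$ of $\mathbb C$ that contains the subring and whose maximal ideal contains $\mathfrak p$. Here a valuation ring is a subring containing $z$ or $1/z$ for every $z\ne0$. It has a unique maximal ideal and contains all algebraic integers.

\emph{Artin--Schreier theory.} Let $K$ be a field of characteristic $2$. Suppose that no nonempty subsum of $\varphi_1,\dots,\varphi_N\in K$ equals $f^2+f$ with $f\in K$. If $a_j^2+a_j=\varphi_j$, then $K(a_1,\dots,a_N)$ is a Galois extension of $K$ of degree $2^N$. Its automorphisms are $a\mapsto a+s$, $s\in\{0,1\}^N$.

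\subsection{Reduction modulo 2}

We have $\beta+\bar\beta=1$ and $\beta\bar\beta=2$. There is therefore a homomorphism $\mathbb Z[\beta]\to\F_2$ with $\beta\mapsto1$ and $\bar\beta\mapsto0$. Apply the first fact to its kernel, and let $\F$ be the quotient of $\cO$ by its maximal ideal. This field has characteristic $2$. We call the map $\cO\to\F$ reduction, and use the same symbols for reduced quantities.

Let $M=2^k+1$ and $\zeta=e^{2\pi i/M}$. The reduction of $\zeta$ still has order $M$, because $\prod_{n=1}^{M-1}(1-\zeta^n)=M$ is odd.

Drop the normalization factors $1/\sqrt3$ from the cascade, which does not change $\cW_l$. Its entries then lie in $\cO$. Put $\tau=\zeta^{l(2j-1)}$. At site $j$, the cascade reduces to
\begin{equation}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\prod_{n=0}^{k-1}\begin{pmatrix}1&\tau^{2^n}\\0&1\end{pmatrix}
=\begin{pmatrix}1&\alpha_{lj}\\1&\alpha_{lj}+1\end{pmatrix},
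\label{eq:reduced}
\end{equation}
where $\alpha_{lj}=\sum_{n=0}^{k-1}\tau^{2^n}$. Squaring is additive in $\F$, so the doubling of the pitch gives a telescoping sum:
\[
\alpha_{lj}^2+\alpha_{lj}=\tau+\tau^{2^k}=\tau+\tau^{-1}.
\]

Let $\varphi_j(t)$ be the Dickson polynomial defined by
\[
\varphi_j(X+X^{-1})=X^{2j-1}+X^{-(2j-1)}.
\]
It has integer coefficients and is monic of degree $2j-1$. With $t_l=\zeta^l+\zeta^{-l}\in\F$, we have shown that
\begin{equation}
\alpha_{lj}^2+\alpha_{lj}=\varphi_j(t_l).
\label{eq:curve}
\end{equation}
The elements $t_0,\dots,t_{2^{k-1}}$ are distinct, since $t_l=t_{l'}$ forces $l\equiv\pm l'\pmod M$.

Next choose a basis $f_1,\dots,f_r$ of $\cA$ and extend it by $g_1,\dots,g_c$ to a basis of $\cW$. We can arrange that all entries lie in $\cO$ and that the reductions are independent. To do so, process the vectors in order. Subtract multiples of the earlier vectors to clear their pivot coordinates. Then divide by an entry chosen so that all quotients lie in $\cO$, and make it the new pivot. Such an entry exists because $\cO$ is a valuation ring. On the pivot coordinates, the resulting matrix is triangular with unit diagonal.

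Identify each reduced vector $f$ with the multilinear polynomial $f(z)=\sum_xf_xz^x$, where $z^x=\prod_jz_j^{x_j}$. By Eq.~\eqref{eq:reduced}, the amplitude $\langle s|U_l|f\rangle$ reduces to $f(\alpha_l+s)$. We will twice use that the evaluation matrix
\begin{equation}
\big((z+s)^x\big)_{s,x}=\bigotimes_j\begin{pmatrix}1&z_j\\1&z_j+1\end{pmatrix}
\label{eq:eval}
\end{equation}
has determinant $1$.

Define a matrix $C(z)$ over $\F[z_1,\dots,z_N]$ as follows. Its columns are labeled by $b=1,\dots,c$. Its rows are labeled by pairs $(s,P)$, where $P$ is a downset of size $r+1$. Its entries are
\[
C(z)_{(s,P),b}=\det\big[(f_1,\dots,f_r,g_b)(z+s+y)\big]_{y\in P}.
\]
Each entry has degree at most $r+1$ in each variable. A shift $z\mapsto z+s'$ with $s'\in\{0,1\}^N$ only permutes the rows.

Put $c_l=\dim(\cW\cap\cW_l)-r$. The complex matrix of the checks of $U_l$ evaluated on $g_1,\dots,g_c$ has rank $c-c_l$, and it reduces to $C(\alpha_l)$. Reduction cannot increase rank. Therefore
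\begin{equation}
\operatorname{rank}C(\alpha_l+s)\le c-c_l\quad\text{for all }s\in\{0,1\}^N.
\label{eq:rank}
\end{equation}

\subsection{Full rank at the generic point}

Let $K=\F(t)$. A nonempty subsum of the $\varphi_j$ is a polynomial of odd degree. If $f\in K$ and $f^2+f$ is a polynomial, then $f$ is a polynomial, and $f^2+f$ is constant or has even degree. The second fact thus applies to $E=K(a_1,\dots,a_N)$, where $a_j^2+a_j=\varphi_j(t)$.

\emph{Claim 1.} If $u_1,\dots,u_{r+1}$ are linearly independent multilinear polynomials over $K$, there is a downset $P$ of size $r+1$ with $\det[u_i(a+y)]_{y\in P,\,i}\ne0$.

This is a version of the rank concentration and cone-closed bases used in polynomial identity testing~\cite{ass,afgs}, obtained here from Galois symmetry.

To prove it, consider the vectors $\mathbf u_y=(u_i(a+y))_i\in E^{r+1}$. They span $E^{r+1}$ because the matrix~\eqref{eq:eval} is invertible. Order the strings by their binary value $\mathrm{val}(y)=\sum_j2^{j-1}y_j$. Let $P$ be the set of $y$ for which $\mathbf u_y$ is not in the span of the earlier vectors. Then $|P|=r+1$, and the determinant is nonzero.

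Suppose that $y\notin P$ and $y_j=0$, and let $e_j$ be the $j$th unit string. The vector $\mathbf u_y$ is a combination of vectors $\mathbf u_x$ with $\mathrm{val}(x)<\mathrm{val}(y)$. Applying the automorphism $a\mapsto a+e_j$ expresses $\mathbf u_{y\oplus e_j}$ through the vectors $\mathbf u_{x\oplus e_j}$. Moreover,
\[
\mathrm{val}(x\oplus e_j)\le\mathrm{val}(x)+2^{j-1}<\mathrm{val}(y\oplus e_j).
\]
Hence $y\oplus e_j\notin P$. This shows that $P$ is a downset.

\emph{Claim 2.} The matrix $C(a)$ has rank $c$ over $E$.

The automorphisms of $E/K$ permute its rows, so they preserve its kernel. The reduced echelon basis of the kernel is unique, and is therefore fixed by all of them. If the kernel were nonzero, it would thus contain a vector $0\ne\gamma\in K^c$.

The polynomials $f_1,\dots,f_r,\sum_b\gamma_bg_b$ are independent over $K$. Claim 1 gives a downset $P$ for which their determinant is nonzero. This determinant is the entry $(0,P)$ of $C(a)\gamma$, a contradiction.

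\subsection{Counting zeros}

We finish by counting the zeros of a determinant with multiplicity, as in the construction of subspace designs by Guruswami and Kopparty~\cite{gk}.

By Claim 2, some $c\times c$ minor $\Delta(z)$ of $C(z)$ has $\Delta(a)\ne0$. Its degree in each variable is at most $c(r+1)$. Modulo the relations $z_j^2=z_j+\varphi_j(t)$, write
\begin{equation}
\Delta(z)\equiv\sum_{x\in\{0,1\}^N}p_x(t)z^x,\qquad p_x\in\F[t].
\label{eq:normal}
\end{equation}
Not all $p_x$ are zero. The recursion $z_j^n\equiv z_j^{n-1}+\varphi_jz_j^{n-2}$ shows that $z_j^n$ reduces to an expression of degree at most $\lfloor n/2\rfloor$ in $\varphi_j$. Since $\sum_j(2j-1)=N^2$,
\begin{equation}
\deg p_x\le\lfloor c(r+1)/2\rfloor N^2.
\label{eq:deg}
\end{equation}

Fix $l$. The polynomial $X^2+X$ has derivative $1$. By Eq.~\eqref{eq:curve} and Hensel's lemma, there are power series $\hat a_j\in\F[[t-t_l]]$ with constant terms $\alpha_{lj}$ such that $\hat a_j^2+\hat a_j=\varphi_j(t)$. Every $\hat a+s$ also satisfies these relations.

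By Eq.~\eqref{eq:rank}, $\Delta(\hat a+s)$ is the determinant of a $c\times c$ matrix of power series whose constant term has rank at most $c-c_l$. Constant column operations make $c_l$ columns divisible by $t-t_l$. Hence $(t-t_l)^{c_l}$ divides $\Delta(\hat a+s)$ for every $s$.

Substitute $z=\hat a+s$ in Eq.~\eqref{eq:normal} and invert the matrix~\eqref{eq:eval}. It follows that $(t-t_l)^{c_l}$ divides every $p_x$. The $t_l$ are distinct, so $\sum_lc_l$ is at most the degree of any nonzero $p_x$. Equation~\eqref{eq:deg} now gives Eq.~\eqref{eq:design}. \hfill$\square$

\section{Indistinguishable states for short sequences}
\label{app:lower}

We prove Theorem~\ref{thm:lower}. Each unitary~\eqref{eq:model} is a tensor product over the sites. We first show that its factor on any $n$ consecutive sites lies in a fixed operator space $\mathcal V_n$, independent of the parameters and of the position of the block, with
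\begin{equation}
\dim\mathcal V_n\le(n+1)^\nu.
\label{eq:span}
\end{equation}

The matrix $R^{\otimes n}$ is homogeneous of degree $n$ in the four entries of $R$. Such matrices span at most $\binom{n+3}3\le(n+1)^3$ dimensions. Absorb the position of the block into the global rotations. A gradient then has the diagonal entries $\exp(iq\sum_{j=0}^{n-1}jx_j)$, so the gradients span at most $n(n-1)/2+1\le(n+1)^2$ dimensions. Multiplying the bounds for $L+1$ rotations and $L$ gradients gives Eq.~\eqref{eq:span}.

\begin{proof}[Proof of (i)]
Let $B=\lceil3\nu\log_2\nu\rceil$. Since $\nu\ge3$, we have $B\ge15$ and $B+1<\nu^3$. Thus $2^B>(B+1)^\nu$. By Eq.~\eqref{eq:span}, there is a unit vector $u_B$ on $B$ sites with $\langle0\cdots0|X|u_B\rangle=0$ for all $X\in\mathcal V_B$. This state never produces the all-zero outcome.

Take $4^B$ consecutive blocks, containing $n=B4^B$ sites in total. They fit into the chain because $n+1\le8^B\le8\nu^{9\nu}$. Let $u$ be the product of one copy of $u_B$ per block. For every setting $U$, the vector $Uu$ is supported on the set $\mathcal T$ of strings with no all-zero block. Its size is
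\[
|\mathcal T|=2^n(1-2^{-B})^{4^B}\le2^ne^{-2^B}.
\]

Now require a second vector $v$ to satisfy $\langle s|X|v\rangle=0$ for all $s\in\mathcal T$ and $X\in\mathcal V_n$. The number of independent linear conditions is at most
\[
|\mathcal T|(n+1)^\nu\le2^n\exp(\nu B\ln8-2^B)<2^n,
\]
where we used $\nu\ln8\le B$ and $B^2<2^B$. A unit solution $v$ therefore exists.

In every setting, $Uu$ and $Uv$ have disjoint supports. Consequently $(u\pm v)/\sqrt2$ are orthogonal unit vectors with the same outcome probabilities. Placing the remaining sites in $|0\rangle$ completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
On the first $n$ sites, the measured operators $U^\dagger|s\rangle\langle s|U$ span at most $2^n(n+1)^{2\nu}<4^n$ dimensions. Their span is closed under taking adjoints and contains the identity. Some nonzero traceless Hermitian matrix $H$ is thus orthogonal to it.

For small $\epsilon>0$, the matrices $2^{-n}I\pm\epsilon H$ are distinct states with the same data. Placing the remaining sites in $|0\rangle$ gives two such states of $N$ qubits, each of rank at most $2^n\le r$.
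\end{proof}

\end{document}
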